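\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=black]{hyperref}

\title{Planar sets with large visible parts from every viewpoint}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}^{2}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\Hd}{\dim_{\mathrm{H}}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\vis}{\mathrm{Vis}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
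\newtheorem{problem}{Problem}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{notation}[equation]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\begin{document}

\begin{abstract}
We construct a compact planar set of finite $\cH^{3/2}$ measure whose visible part is $\tfrac32$-dimensional from every direction and from every point. The visible parts can be given infinite measure for any prescribed gauge $h$ with $h(r)/r^{3/2}\to\infty$. Conversely, almost all visible parts of any compact set are null for the gauge $r^{3/2}\log^{-4}(e/r)$. We also show that the exceptional set estimate of Orponen and Rutar is sharp, and that the visibility conjecture fails for Jordan curves and for Ahlfors regular continua of every dimension in $(1,2]$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We are concerned with how much of a compact planar set can be seen by an observer, who may stand at infinity or at a point of the plane. Let us first fix the terminology.

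\begin{notation}
The projective plane $\PP$ consists of $\R^2$ and one point at infinity for each family of parallel lines. A slope $\sigma\in\R$ is identified with the point at infinity of the lines $y=\sigma x+b$. The line through distinct points $z,p\in\PP$ is denoted $\ell_{z,p}$.
\end{notation}

\begin{definition}[Visible and bi-visible parts]
Let $K\subset\R^2$. The \emph{visible part of $K$ in direction $e\in S^1$} is
\[ \vis_e(K):=\{z\in K: z+te\notin K\text{ for all }t>0\}. \]
We write $\vis_\sigma(K)$ when $e$ is a positive multiple of $(1,\sigma)$. The \emph{bi-visible part of $K$ from the viewpoint $p\in\PP$} is
\[ \vis^2_p(K):=\{z\in K\setminus\{p\}: K\cap\ell_{z,p}\subset\{z,p\}\}. \]
\end{definition}

\begin{remark}
If $p$ lies at infinity, in the directions $\pm e$, then $\vis_p^2(K)=\vis_e(K)\cap\vis_{-e}(K)$. If $p\in\R^2\setminus K$, then $\vis^2_p(K)$ is contained in the usual visible part from $p$, which consists of the points $z\in K$ with $K\cap[p,z]=\{z\}$.
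\end{remark}

The dimension of visible parts was first studied by J\"arvenp\"a\"a, J\"arvenp\"a\"a, MacManus and O'Neil \cite{JJMO}. The \emph{visibility conjecture}, see \cite[Problem 11]{Ma}, predicted that almost all visible parts of a compact planar set have dimension at most $1$. It holds, for instance, for quasi-circles and for graphs of continuous functions \cite{JJMO}. Weaker upper bounds were obtained for continua by O'Neil \cite{ON}, for general compact sets by Orponen \cite{Or23} and D\k{a}browski \cite{Da}, and for Ahlfors regular sets by D\k{a}browski \cite{Da} and Li and Taylor \cite{LT}. In 2026 the conjecture was disproved, and the correct exponent was found.

\begin{thm}[Orponen \cite{Or26}, Orponen--Rutar \cite{OR}]\label{thm:known}
There is a compact set $K\subset\R^2$ with $\Hd\vis^2_\sigma(K)\ge\tfrac32$ for every $\sigma\in[0,1)$. If $K\subset\R^2$ is any compact set and $\alpha\in(0,1]$, then $\Hd\vis_\sigma(K)\le 2-\tfrac\alpha2$ for $\cH^\alpha$ almost every $\sigma\in[0,1)$.
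\end{thm}

He, Jian and Liang \cite{HJL} have since deduced the sharp almost sure bound $d-\tfrac12$ in $\R^d$.

Our main result strengthens the first half of Theorem \ref{thm:known} in three ways. It covers a two-parameter family of viewpoints, the set is itself only $\tfrac32$-dimensional, and the visible parts are large for any given gauge beyond $r^{3/2}$. A \emph{gauge} is a continuous non-decreasing function $h\colon[0,1]\to[0,\infty)$ which vanishes exactly at $0$, and $\cH^h$ is the associated Hausdorff measure.

\begin{thm}\label{main}
Let $h$ be a gauge with $h(r)/r^{3/2}\to\infty$ as $r\to0$. There is a compact set $K\subset\R^2$ such that $\cH^{3/2}(K)<\infty$, and
\[ \Hd\vis^2_p(K)=\tfrac32\quad\text{and}\quad\cH^h(\vis_p^2(K))=\infty\qquad\text{for every }p\in\PP. \]
\end{thm}

\begin{remark}
Whether one can have $\Hd K=\tfrac32$ was left open in \cite{Or26}. Theorem \ref{main} is false for $h(r)=r^{3/2}$, because $\cH^{3/2}(K)<\infty$ forces $\cH^{3/2}(\vis_\sigma(K))=0$ for almost every $\sigma$, by a theorem of J\"arvenp\"a\"a, J\"arvenp\"a\"a and Niemel\"a \cite{JJN}.
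\end{remark}

Orponen and Rutar ask in \cite[Section 1.1]{OR} whether their bound $2-\tfrac\alpha2$ is attained for $\alpha\in(0,1)$. The same method gives a positive answer.

\begin{thm}\label{thm:alpha}
Let $\alpha\in(0,1)$ and $s=2-\tfrac\alpha2$, and let $h$ be a gauge with $h(r)/r^{s}\to\infty$ as $r\to0$. There are compact sets $K\subset\R^2$ and $\Sigma\subset[0,1]$ such that $\cH^s(K)<\infty$, $\cH^\alpha(\Sigma)>0$, and
\[ \Hd\vis^2_\sigma(K)=s\quad\text{and}\quad\cH^h(\vis_\sigma^2(K))=\infty\qquad\text{for every }\sigma\in\Sigma. \]
\end{thm}

Even with no restriction on the size of $K$, the gauges in these two theorems are optimal up to a logarithmic factor. This follows from the next result, which sharpens the second half of Theorem \ref{thm:known}.

\begin{thm}\label{thm:upper}
Let $\alpha\in(0,1]$, $\beta>3$, and $h(r)=r^{2-\alpha/2}\log^{-\beta}(e/r)$. If $K\subset\R^2$ is compact, then $\cH^h(\vis_\sigma(K))=0$ for $\cH^\alpha$ almost every $\sigma\in[0,1)$.
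\end{thm}

Finally, \cite[Problem 1]{Or26} asks whether the visibility conjecture survives for (a) connected sets, or (b) Ahlfors $s$-regular sets. Recall that $K$ is \emph{Ahlfors $s$-regular} if it carries a measure $\mu$ such that $\mu(B(z,r))$ is comparable to $r^s$ for all $z\in K$ and $0<r\le\diam K$. Part (b) is trivially true for $s\le1$. In all other cases the answer is negative.

\begin{thm}\label{thm:curve}
For every $s\in(1,2]$ there are $\epsilon>0$, an Ahlfors $s$-regular continuum $K\subset\R^2$, and a Jordan curve $\Gamma\subset K$, such that
\[ \Hd\vis_e(K)\ge1+\epsilon\quad\text{and}\quad\Hd\vis_e(\Gamma)\ge1+\epsilon\qquad\text{for every }e\in S^1. \]
\end{thm}

Two questions remain unresolved here. Theorems \ref{main} and \ref{thm:upper} confine the endpoint problem \cite[Problem 2]{Or26} to a logarithmic window, but they do not settle it. Also, the number $\epsilon$ in Theorem \ref{thm:curve} is very small.

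\begin{problem}
Is $\cH^{3/2}(\vis_\sigma(K))=0$ for almost every $\sigma$, whenever $K\subset\R^2$ is compact?
\end{problem}

\begin{problem}
What are the best almost sure bounds for $\Hd\vis_\sigma(K)$ among continua, and among Ahlfors $s$-regular sets?
\end{problem}

\subsection{Paper outline}
Section \ref{s2} contains the discretised step behind Theorems \ref{main} and \ref{thm:alpha}, and Section \ref{s3} iterates it. The plan of removing obstructions one at a time, using an arithmetic building block at rapidly decreasing scales, is due to Orponen \cite{Or26}. We depart from it by separating pairs of discs rather than pairs of arcs of directions, by using a refinement lemma with no loss, and by using different building blocks. Theorem \ref{thm:upper} is proved in Section \ref{s4}. The proof uses a high-low inequality but, unlike \cite{OR}, not the incidence lower bound of Cohen, Pohoata and Zakharov \cite{CPZ} or a variant of it. Theorem \ref{thm:curve} is proved in Section \ref{s5}. All the building blocks are constructed in Appendix \ref{appA}.

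\subsection*{Notation}
We write $\N=\{0,1,2,\ldots\}$. For $\delta\in2^{-\N}$, the family of half-open dyadic squares $Q\subset[0,1)^2$ of side $\ell(Q)=\delta$ is $\cD_\delta$, and $\cD:=\bigcup_\delta\cD_\delta$. The closed $r$-neighbourhood of a set $G$ is $[G]_r$. Discs are open, and $\lambda U$ is the disc concentric with $U$ with $\lambda$ times its radius. We write $a\lesssim b$ if $a\le Cb$ for a constant $C$, and $a\sim b$ if $a\lesssim b\lesssim a$. Implicit constants are absolute unless stated otherwise.

\section{Discretised results}\label{s2}

Throughout this section we fix $s\in(1,2)$ and a gauge $h$ such that
\begin{equation}\label{gauge}
h(r)\ge r^s\ \text{ for }r\in[0,1],\qquad\text{and}\qquad \lim_{r\to0}h(r)/r^s=\infty.
\end{equation}

\begin{definition}[$\delta$-measure]
Let $\delta\in2^{-\N}$. A \emph{$\delta$-measure} is a probability measure $\mu$ on $[0,1)^2$ which has constant density on each square of $\cD_\delta$, and satisfies $\mu(W)\le h(\ell(W))$ for all $W\in\cD$.
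\end{definition}

The support of a $\delta$-measure is a union of closed $\delta$-squares. By \eqref{gauge}, Lebesgue measure on $[0,1)^2$ is a $1$-measure.

\begin{definition}[Rich set]
Let $\delta\le\Delta$ be dyadic scales, $Q\in\cD_\Delta$, and $C\ge1$. A Borel set $G\subset\R^2$ is \emph{$(\delta,C)$-rich in $Q$} if there is a probability measure $m$ with $m(G\cap Q)=1$ and
\[ m(W)\le C\Delta^{-2}\ell(W)^s,\qquad W\in\cD,\ W\subset Q,\ \ell(W)\ge\delta. \]
\end{definition}

\begin{remark}\label{rem:rich}
Any Borel set containing $Q$ is $(\delta,1)$-rich in $Q$. Our other examples are unions of segments. Suppose that $A\ge1$, $n\ge\delta^{1-s}/A$, and
\[ \cH^1(G\cap Q)\ge n\Delta^2/A,\qquad \cH^1(G\cap W)\le A\big(n\ell(W)^2+\ell(W)\big)\ \text{ for dyadic }W\subset Q. \]
Then $G$ is $(\delta,2A^3)$-rich in $Q$. Indeed, let $m$ be normalised length on $G\cap Q$, and note that $\ell(W)/n\le A\ell(W)^s$ when $\ell(W)\ge\delta$.
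\end{remark}

The next lemma moves a measure onto a rich set at no cost in the Frostman constant. It is in the spirit of Falconer's sets with large intersection \cite{Fa}.

\begin{lemma}\label{lem:refine}
Let $\Delta_0\in2^{-\N}$ and $C\ge1$. The following holds for all dyadic $\Delta$ small enough in terms of $\Delta_0,C,s,h$, and all dyadic $\delta\le\Delta$. If $\mu$ is a $\Delta_0$-measure, and $G$ is $(\delta,C)$-rich in every $Q\in\cD_\Delta$, then there is a $\delta$-measure $\mu'$ with $\spt\mu'\subset\spt\mu\cap[G]_{2\delta}$.
\end{lemma}

\begin{proof}
We require that $\Delta\le\Delta_0$, and that $h(r)\ge C\Delta_0^{-2}r^s$ for $r\le\Delta$. For $Q\in\cD_\Delta$, let $m_Q$ be the measure given by richness. Let $\mu'$ have constant density on each $q\in\cD_\delta$, with
\[ \mu'(q):=\mu(Q)m_Q(q),\qquad q\subset Q\in\cD_\Delta. \]
If $\mu'(q)>0$, then $q\subset\spt\mu$ and $q\cap G\ne\emptyset$. This gives the inclusion.

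Let $W\in\cD$. If $\ell(W)\ge\Delta$, then $\mu'(W)=\mu(W)\le h(\ell(W))$. If $\delta\le\ell(W)\le\Delta$, then $\mu(Q)\le(\Delta/\Delta_0)^2$ gives $\mu'(W)\le C\Delta_0^{-2}\ell(W)^s$. This bound persists for $\ell(W)<\delta$, because $s\le2$ and the density is constant on $\delta$-squares. So $\mu'(W)\le h(\ell(W))$ in all cases.
\end{proof}

\begin{definition}[Separable triple]\label{def:sep}
Let $V\subset\PP$, and let $U,U'$ be discs with $\dist(2U,2U')>0$. The triple $(V,U,U')$ is \emph{$(\Delta,\delta,C)$-separable} if there are Borel sets $G'\subset\R^2$ and $G_p\subset\R^2$, $p\in V$, with the following properties.
\begin{itemize}
\item[(1)] Each $G_p$ is $(\delta,C)$-rich in every $Q\in\cD_\Delta$ meeting $2U$, and $G'$ is $(\delta,C)$-rich in every $Q\in\cD_\Delta$ meeting $2U'$.
\item[(2)] If $p\in V$, and $z,z'\in[0,1]^2$ satisfy $z\in U\cap[G_p]_{2\delta}$ and $z'\in U'\cap[G']_{2\delta}$, then $p,z,z'$ are not collinear.
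\end{itemize}
\end{definition}

Here are the two sources of separable triples. They are proved in Appendix \ref{appA}. In both, it is essential that $C$ does not depend on $\Delta$.

\begin{proposition}[First building block]\label{bb1}
Let $s=\tfrac32$. Let $p_0\in\PP$ and $z_0,z_0'\in\R^2$ be three distinct collinear points. There are an open set $V\ni p_0$, discs $U\ni z_0$ and $U'\ni z_0'$, and $C\ge1$, such that $(V,U,U')$ is $(\Delta,\delta,C)$-separable whenever $\Delta$ is small enough, and $\delta$ is small enough in terms of $\Delta$.
\end{proposition}

\begin{proposition}[Second building block]\label{bb2}
Let $\alpha\in(0,1)$, $s=2-\tfrac\alpha2$, and $M\ge1$. There is $C=C(M)$ such that the following holds for all $\Delta\in2^{-\N}$, and all dyadic $\delta$ small enough in terms of $\alpha,M,\Delta$. Let $q\in[M\delta^{-\alpha},2M\delta^{-\alpha})$ be a power of $2$, and let
\[ V:=\{\sigma\in[0,1]:\dist(\sigma,q^{-1}\Z)\le\delta\}. \]
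Then $(V,U,U')$ is $(\Delta,\delta,C)$-separable for all discs $U,U'$ with $\dist(2U,2U')>0$.
\end{proposition}

The main result of the section says that one can stop $U'$ from blocking the view from $V$ to $U$.

\begin{thm}\label{thm:step}
Let $\Delta_0\in2^{-\N}$ and $C\ge1$, and let $U,U'$ be discs with $\dist(2U,2U')>0$. The following holds for all dyadic $\Delta$ small enough in terms of $\Delta_0,C,U,U',s,h$. Assume that $(V,U,U')$ is $(\Delta,\delta,C)$-separable for some $V\subset\PP$ and $\delta\le\Delta$, and let $\{\mu_p\}_{p\in\PP}$ be $\Delta_0$-measures. Then there are a dyadic scale $\delta'\le\delta/2$ and $\delta'$-measures $\{\mu_p'\}_{p\in\PP}$ such that:
\begin{itemize}
\item[\textup{(A)}] $\spt\mu_p'\subset\spt\mu_p$ for all $p\in\PP$.
\item[\textup{(B)}] $\bigcup_{p}\spt\mu_p'$ is a union of $\lesssim(\delta')^{-s}$ closed $\delta'$-squares.
\item[\textup{(C)}] If $p\in V$, $p'\in\PP$, $z\in U\cap\spt\mu_p'$ and $z'\in U'\cap\spt\mu'_{p'}$, then $p,z,z'$ are not collinear.
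\end{itemize}
\end{thm}

\begin{proof}
Take $\Delta$ so small that Lemma \ref{lem:refine} applies, and $2\Delta$ is smaller than $\dist(2U,2U')$ and the radii of $U,U'$. Let $G',G_p$ be as in Definition \ref{def:sep}, and put $G_p:=\R^2$ for $p\notin V$. Define
\[ \widetilde G_p:=\R^2\setminus\big((2U\setminus G_p)\cup(2U'\setminus G')\big),\qquad p\in\PP. \]
No square of $\cD_\Delta$ meets both $2U$ and $2U'$, so $\widetilde G_p$ is $(\delta,C)$-rich in all of them. Lemma \ref{lem:refine} gives $\delta$-measures $\tilde\mu_p$ supported in $\spt\mu_p\cap[\widetilde G_p]_{2\delta}$. Since
\[ U\cap[\widetilde G_p]_{2\delta}\subset[G_p]_{2\delta}\quad\text{and}\quad U'\cap[\widetilde G_{p'}]_{2\delta}\subset[G']_{2\delta}, \]
these measures satisfy (A) and (C).

To get (B), we refine once more. Let $G:=(n^{-1}\Z)\times\R$, where $n=\lceil(\delta')^{1-s}\rceil$. By Remark \ref{rem:rich}, there is an absolute constant $C'$ such that $G$ is $(\delta',C')$-rich in every $Q\in\cD_{\Delta'}$, provided that $\delta'\le\Delta'$ and $n\Delta'\ge2$. Choose $\Delta'\le\delta/2$ so that Lemma \ref{lem:refine} applies with parameters $\delta,C'$, and then choose $\delta'$ accordingly. We obtain $\delta'$-measures $\mu_p'$ supported in $\spt\tilde\mu_p\cap[G]_{2\delta'}$. The set $[G]_{2\delta'}$ meets $\lesssim n/\delta'\lesssim(\delta')^{-s}$ squares of $\cD_{\delta'}$, which gives (B).
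\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{thm:alpha}}\label{s3}

Let $s=\tfrac32$ or $s=2-\tfrac\alpha2$, respectively. If the constant $C$ is large, the gauge
\[ \tilde h(r):=C\min\{(r^sh(r))^{1/2},\,r^s\log(e/r)\} \]
satisfies \eqref{gauge}. Moreover, $\cH^{\tilde h}(E)>0$ implies both $\cH^h(E)=\infty$ and $\Hd E\ge s$. We may therefore assume \eqref{gauge}, and it suffices to find $K$ with $\cH^s(K)<\infty$ whose relevant bi-visible parts have positive $\cH^h$ measure.

\begin{proof}[Proof of Theorem \ref{main}]
Consider the set of triples $(p,z,z')\in\PP\times[0,1]^2\times[0,1]^2$ of distinct collinear points. By the Lindel\"of property, it is covered by countably many of the open sets provided by Proposition \ref{bb1}. Call them $V_k\times U_k\times U_k'$, $k\ge1$.

Let $\delta_0:=1$, and let $\mu_{p,0}$ be Lebesgue measure on $[0,1)^2$ for all $p\in\PP$. Given $\delta_{k-1}$-measures $\{\mu_{p,k-1}\}$, apply Theorem \ref{thm:step} to $(V_k,U_k,U_k')$ with $\Delta_0=\delta_{k-1}$. This is possible by Proposition \ref{bb1}: first choose $\Delta$, and then $\delta$. We obtain a scale $\delta_k\le\delta_{k-1}/2$ and $\delta_k$-measures $\{\mu_{p,k}\}$. Define
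\[ K_k:=\bigcup_{p\in\PP}\spt\mu_{p,k},\qquad K:=\bigcap_{k}K_k,\qquad K(p):=\bigcap_k\spt\mu_{p,k}\subset K. \]
By (A) and (B), the sets $K_k$ are compact and decreasing, and $\cH^s(K)<\infty$.

Fix $p$, and let $\mu_p$ be a weak limit point of $(\mu_{p,k})_{k}$. It is a probability measure on $K(p)$. A disc of radius $2r$, with $r\le1$, meets boundedly many dyadic squares with side in $(r/2,r]$. Its $\mu_{p,k}$ measure is thus $\lesssim h(r)$ for all $k$, and so is its $\mu_p$ measure. The mass distribution principle gives $\cH^h(K(p))>0$.

It remains to check that $K(p)\setminus\{p\}\subset\vis_p^2(K)$. Suppose that $z\in K(p)\setminus\{p\}$, and that $z'\in K\cap\ell_{z,p}$ differs from $z$ and $p$. Then $(p,z,z')\in V_k\times U_k\times U_k'$ for some $k$. But $z\in\spt\mu_{p,k}$, and $z'\in\spt\mu_{p',k}$ for some $p'\in\PP$. This contradicts (C).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:alpha}]
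Choose discs $U_k,U_k'$, $k\ge1$, with $\dist(2U_k,2U_k')>0$, such that the products $U_k\times U_k'$ cover all pairs of distinct points of $[0,1]^2$. We repeat the construction above. At step $k$ we now use Proposition \ref{bb2} with $M=1/\delta_{k-1}$. This fixes $C$; we then choose $\Delta$ as in Theorem \ref{thm:step}, and finally $\delta$. The proposition provides $q$ and a set of slopes $V_k$. Since $0<\alpha<1$, we may take $\delta$ so small that $\delta\le1/q\le\delta_{k-1}$. Starting from $\Sigma_0:=[0,1)$, put
\[ \Sigma_k:=\Sigma_{k-1}\cap\big(q^{-1}\Z+[0,\delta)\big). \]
Then $\Sigma_k$ is a non-empty union of dyadic $\delta_k$-intervals, and $\overline{\Sigma_k}\subset V_k$. Let $\Sigma:=\bigcap_k\overline{\Sigma_k}$. Every $\sigma\in\Sigma$ belongs to all the sets $V_k$. So the previous proof gives $K(\sigma)\subset\vis^2_\sigma(K)$, $\cH^h(K(\sigma))>0$ and $\cH^s(K)<\infty$.

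Let $\gamma_k$ be normalised Lebesgue measure on $\Sigma_k$. We claim that $\gamma_k(\theta)\le|\theta|^\alpha$ for all dyadic intervals $\theta\subset[0,1)$. This is clear for $k=0$. Let $k\ge1$, with $\delta,q$ as in step $k$. If $|\theta|\ge1/q$, then $\gamma_k(\theta)=\gamma_{k-1}(\theta)$. The density of $\gamma_{k-1}$ is at most $M$, so a dyadic interval of length $1/q$ has $\gamma_k$ measure at most $M/q\le\delta^\alpha$. This mass is spread uniformly over one $\delta$-interval. Hence $\gamma_k(\theta)\le\delta^\alpha\min\{1,|\theta|/\delta\}\le|\theta|^\alpha$ for $|\theta|\le1/q$, and the claim follows. Passing to a weak limit as before, we get $\cH^\alpha(\Sigma)>0$.
\end{proof}

\section{Proof of Theorem \ref{thm:upper}}\label{s4}

In this section $\alpha,\beta,h$ are as in Theorem \ref{thm:upper}. We write points of $[0,1)^3$ as $\omega=(x,y,\sigma)$ and $\omega'=(x',y',\sigma')$. To $\omega$ we attach the number $b=y-\sigma x\in(-1,1)$ and the function $L_\omega(t):=\sigma t+b$, whose graph is the line of slope $\sigma$ through $(x,y)$.

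\begin{proposition}\label{prop:inc}
For every $C\ge1$ there is $\eta=\eta(\alpha,\beta,C)>0$ with the following property. Let $\gamma$ and $X$ be probability measures on $[0,1)$ and $[0,1)^3$ such that
\begin{equation}\label{frost}
\gamma(\theta)\le Cr^\alpha\quad\text{and}\quad X(Q\times\theta)\le Ch(r)\gamma(\theta)
\end{equation}
for all $r\in2^{-\N}$, $Q\in\cD_r$, and dyadic $r$-intervals $\theta$. Then, for every $\epsilon>0$,
\[ (X\times X)\{(\omega,\omega'):x'\ge x+\eta\text{ and }|y'-L_\omega(x')|<\epsilon\}>0. \]
\end{proposition}

We first deduce the theorem, following the reduction in \cite[Section 2]{OR}. We need two classical facts about Hausdorff content, for $g=h$ and $g(r)=r^\alpha$. The first is Frostman's lemma \cite[Lemma 3.1.1]{BP}: a compact set $A$ with $\cH^g_\infty(A)>0$ carries a probability measure giving mass $\lesssim g(r)/\cH^g_\infty(A)$ to every cube of side $r$. The second is a weak form of the increasing sets lemma \cite[Theorem 4]{Dav}: there is a constant $C_0$ such that $\cH^g_\infty(\bigcup_jA_j)\le C_0\sup_j\cH^g_\infty(A_j)$ for arbitrary subsets $A_1\subset A_2\subset\cdots$ of the unit cube.

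\begin{proof}[Proof of Theorem \ref{thm:upper}]
We may assume that $K\subset[0,\tfrac12]^2$. If the theorem fails, there is $\kappa>0$ such that
\[ \cH^\alpha_\infty(\{\sigma\in[0,1):\cH^h_\infty(\vis_\sigma(K))>\kappa\})>\kappa. \]
Let $\eta$ be given by Proposition \ref{prop:inc}, with $C$ a large multiple of $C_0/\kappa$. For $\epsilon>0$, put
\begin{align*}
A_\sigma^\epsilon&:=\{z\in K:\dist(z+(t,\sigma t),K)\ge\epsilon\text{ for all }t\ge\eta\},\\
\Sigma^\epsilon&:=\{\sigma\in[0,1):\cH^h_\infty(A^\epsilon_\sigma)>\kappa/C_0\}.
\end{align*}
The sets $A_\sigma^\epsilon$ are compact, they increase as $\epsilon\searrow0$, and their union contains $\vis_\sigma(K)$. Two applications of the increasing sets lemma give $\epsilon>0$ with $\cH^\alpha_\infty(\Sigma^\epsilon)>\kappa/C_0$.

Let $\gamma$ be a Frostman measure on $\overline{\Sigma^\epsilon}$; it has no atom at $1$. Choose a Borel map $\sigma\mapsto\sigma^*$ from $\overline{\Sigma^\epsilon}$ to a finite subset of $\Sigma^\epsilon$, with $|\sigma-\sigma^*|\le\epsilon/2$. Let $\mu_{\sigma^*}$ be a Frostman measure on $A^\epsilon_{\sigma^*}$. Then $dX(z,\sigma):=d\mu_{\sigma^*}(z)\,d\gamma(\sigma)$ satisfies \eqref{frost}. The proposition yields $\sigma$, $z\in A^\epsilon_{\sigma^*}$, $z'\in K$ and $t\in[\eta,1]$ with $|z'-z-(t,\sigma t)|<\epsilon/2$. Thus $|z'-z-(t,\sigma^*t)|<\epsilon$, contradicting $z\in A^\epsilon_{\sigma^*}$.
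\end{proof}

We turn to Proposition \ref{prop:inc}. For $k\in\N$ and $r=2^{-k}$ we use two partitions of $[0,1)^3$. A \emph{pile} is a set $P=Q\times[0,1)$ with $Q\in\cD_r$. A \emph{tube} is a set $T=\{\omega:\sigma\in\theta_T,\ b\in J\}$, where $\theta_T$ and $J$ are dyadic $r$-intervals. For a finite measure $Y$ on $[0,1)^3$, of total mass $\|Y\|$, put
\[ E_k(Y):=\sum_PY(P)^2,\qquad F_k(Y):=\sum_TY(T)^2,\qquad \mathcal{E}_k(Y):=r^{-3/2}\big(E_k(Y)F_k(Y)\big)^{1/2}. \]
Fix a smooth function $\varphi$ with $\mathbf 1_{[-4,4]}\le\varphi\le\mathbf 1_{[-5,5]}$. For a function $\psi$ on $\R$, write $\psi_k(t):=2^k\psi(2^kt)$. For $\xi\in[0,1]$, we count incidences between points and rays by
\[ I_k^\xi(Y):=\iint_{\{x'\ge x+\xi-2^{-k}\}}\varphi_k(y'-L_\omega(x'))\,dY(\omega)\,dY(\omega'). \]

The first lemma is a high-low inequality; see \cite{GSW,CPZ} for lines, and \cite{OR} for rays. We need a version with the square sums $E_k,F_k$, so we give a proof.

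\begin{lemma}\label{lem:hl}
For $k\ge1$ and $\xi\in[0,1]$, we have $|I_k^\xi(Y)-I_{k-1}^\xi(Y)|\lesssim k\,\mathcal E_k(Y)$.
\end{lemma}

\begin{proof}
We have $\varphi_k-\varphi_{k-1}=\psi_k$, where $\psi(t)=\varphi(t)-\tfrac12\varphi(t/2)$ has integral zero. We first show that, for any finite measures $Y_1,Y_2$ on $[0,1)^3$,
\begin{equation}\label{bilinear}
\Big|\iint\psi_k(y'-L_\omega(x'))\,dY_1(\omega)\,dY_2(\omega')\Big|\lesssim r^{-3/2}\big(F_k(Y_1)E_k(Y_2)\big)^{1/2}.
\end{equation}
Let $G(x',y')$ be the integral with respect to $Y_1$. For $i+j\le2$,
\[ G_{ij}(x',y'):=r^{i+j}\partial_{x'}^i\partial_{y'}^jG(x',y')=\int\Psi_k(y'-\sigma x'-b)\,d\nu(\sigma,b), \]
where $\Psi=\psi^{(i+j)}$, and $\nu$ is the image of $(-\sigma)^iY_1$ under $\omega\mapsto(\sigma,b)$. Since $\widehat\Psi(0)=0$, we have $|\widehat\Psi(v)|^2\lesssim|v|(1+v^2)^{-2}$. Plancherel's theorem in $y'$ and the substitution $u=x'v$ give
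\begin{align*}
\int_0^1\!\!\int_\R|G_{ij}|^2\,dy'\,dx'&\lesssim\iint_{|u|\le|v|}\frac{|\widehat\Psi(rv)|^2}{|v|}|\hat\nu(u,v)|^2\,du\,dv\lesssim r\iint\frac{|\hat\nu(u,v)|^2\,du\,dv}{(1+r^2u^2)(1+r^2v^2)}\\
&\sim r^{-1}\iint e^{-(|\sigma-\sigma'|+|b-b'|)/r}\,d\nu(\sigma,b)\,d\nu(\sigma',b')\lesssim r^{-1}F_k(Y_1).
\end{align*}
By the Sobolev inequality, $\sup_Q|G|^2\lesssim r^{-2}\sum_{i+j\le2}\int_Q|G_{ij}|^2$ for $Q\in\cD_r$. Hence $\sum_Q\sup_Q|G|^2\lesssim r^{-3}F_k(Y_1)$, and \eqref{bilinear} follows from Cauchy--Schwarz.

Now write $t=x+\xi$. In both $I^\xi_k$ and $I^\xi_{k-1}$, replace the domain of integration by $\{\lfloor t/r\rfloor<\lfloor x'/r\rfloor\}$. The error is
\[ \lesssim r^{-1}(Y\times Y)\{|t-x'|\le2r,\ |y'-L_\omega(x')|\le10r\}. \]
Split each tube into pieces according to the value of $\lfloor t/r\rfloor$. In the set above, each piece is paired with $\lesssim1$ piles, and each pile with $\lesssim r^{-1}$ pieces. By Cauchy--Schwarz, the error is $\lesssim\mathcal E_k(Y)$.

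The new domain is the disjoint union of the sets $\{t\in J_-,\ x'\in J_+\}$. Here $J\subset[0,1)$ runs over the dyadic intervals of length at least $2r$, and $J_-,J_+$ are the left and right halves of $J$. Apply \eqref{bilinear} to $Y_1=Y|_{\{t\in J_-\}}$ and $Y_2=Y|_{\{x'\in J_+\}}$. As $J$ runs over one generation, the numbers $F_k(Y_1)$ sum to at most $F_k(Y)$, and the numbers $E_k(Y_2)$ to at most $E_k(Y)$. So each of the $k$ generations contributes $\lesssim\mathcal E_k(Y)$.
\end{proof}

The second lemma is the main point of the proof. After a little mass is discarded, the error term $\mathcal E_k$ is controlled by the incidence count itself. For the rest of the section, implicit constants may depend on $\alpha,\beta,C$.

\begin{lemma}\label{lem:prune}
Assume \eqref{frost}. Let $Y\le X$ be a measure, $k\ge1$, and $c>0$. There is a measure $Y'\le Y$ with $\|Y'\|\ge\|Y\|-3c$ and $\mathcal E_k(Y')\lesssim c^{-1}k^{-\beta}I_k^0(Y)$.
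\end{lemma}

\begin{proof}
Consider the pairs $(P,T)$ with $P\cap T\ne\emptyset$. Let $T_P$ consist of those $\omega\in T$ for which $\lfloor x/r\rfloor$ is at most its (constant) value on $P$. The sets $T_P\times P$ are disjoint. If $(\omega,\omega')\in T_P\times P$, then $x'\ge x-r$, and comparison with a point of $P\cap T$ gives $|y'-L_\omega(x')|\le4r$. Therefore
\begin{equation}\label{diag}
\sum_{(P,T)}Y(T_P)Y(P)\le rI_k^0(Y).
\end{equation}

Call $(P,T)$ \emph{good} if $Y(P)\ge cr^2$ and $Y(T_P)\ge cr\gamma(\theta_T)$. Let $Y'$ be the restriction of $Y$ to the union of the sets $P\cap T$ with $(P,T)$ good. The first condition discards mass at most $c$. For fixed $T$ the sets $T_P$ are nested, so the second condition discards mass at most $cr\gamma(\theta_T)$ from $T$. There are at most $2/r$ tubes with a given $\theta_T$, so this amounts to at most $2c$ in total.

By \eqref{frost}, $Y(P\cap T)\lesssim h(r)\gamma(\theta_T)\lesssim h(r)r^\alpha$. For a good pair it follows that
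\[ Y(P\cap T)\lesssim c^{-1}h(r)r^{-1}Y(T_P)\quad\text{and}\quad Y(P\cap T)\lesssim c^{-1}h(r)r^{\alpha-2}Y(P). \]
Combining these bounds with \eqref{diag}, we get
\begin{align*}
E_k(Y')&\le\sum_{\text{good}}Y(P)Y(P\cap T)\lesssim c^{-1}h(r)I_k^0(Y),\\
F_k(Y')&\le2\sum_{\text{good}}Y(T_P)Y(P\cap T)\lesssim c^{-1}h(r)r^{\alpha-1}I_k^0(Y).
\end{align*}
In the second line, the pairs of points of $T$ were ordered by their $x$-coordinates. Hence $\mathcal E_k(Y')\lesssim c^{-1}h(r)r^{\alpha/2-2}I^0_k(Y)$, and $h(r)r^{\alpha/2-2}\sim k^{-\beta}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:inc}]
Since $\beta>3$, we can choose numbers $c_k\sim k^{(1-\beta)/2}$ with $3\sum_{k\ge1}c_k\le\tfrac12$. Fix $N\ge1$, and put $Y_N:=X$. For $k=N,\ldots,1$, obtain $Y_{k-1}$ by applying Lemma \ref{lem:prune} to $Y_k$, with parameters $k$ and $c_k$. By Lemma \ref{lem:hl} and $Y_{k-1}\le Y_k$,
\[ I^0_{k-1}(Y_{k-1})\le I_k^0(Y_{k-1})+O(k\,\mathcal E_k(Y_{k-1}))\le\big(1+O(k^{(1-\beta)/2})\big)I_k^0(Y_k). \]
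The product of these factors is bounded, and $I_0^0(Y_0)=\|Y_0\|^2\ge\tfrac14$. So there is $a=a(\alpha,\beta,C)>0$ such that $I_N^0(X)\ge a$ for all $N$.

It remains to separate $x'$ from $x$. A tube meets $\lesssim r^{-1}$ piles, so \eqref{frost} gives $E_k(X)\le\max_PX(P)\lesssim h(r)$ and $F_k(X)\le\max_TX(T)\lesssim h(r)r^{\alpha-1}$. Thus $\mathcal E_k(X)\lesssim k^{-\beta}$. By Lemma \ref{lem:hl}, there is $m=m(\alpha,\beta,C)$ such that
\[ |I_N^\xi(X)-I_m^\xi(X)|\le a/4,\qquad N\ge m,\ \xi\in[0,1]. \]
If $\xi\in2^{-\N}$, then \eqref{frost} shows that $X\{x'\in J\}\lesssim h(\xi)/\xi\le\xi^{1/2}$ for every interval $J$ of length $\xi$. Hence $I_m^0(X)-I_m^\xi(X)\lesssim2^m\xi^{1/2}$. Fix $\xi=\xi(\alpha,\beta,C)$ so that this difference is at most $a/4$. Then $I_N^\xi(X)\ge a/2$ for all $N\ge m$. Taking $N$ large proves the proposition with $\eta=\xi/2$.
\end{proof}

\section{Proof of Theorem \ref{thm:curve}}\label{s5}

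We start from a finite configuration which doubles the visible length for every slope in $[0,1]$, and iterate it. The idea of turning a constant gain into a power gain by self-affine iteration was used by Logunov and Zakharov \cite{LZ} for a related problem on point-line pairs.

A \emph{block} is a closed non-degenerate parallelogram with two vertical sides. Let
\[ R:=[0,1]\times[-1,1],\qquad\bB:=[0,1]\times[-1,0],\qquad S:=\{(x,y):x\ge0,\ 0<y\le1+x\}. \]
A ray with direction $(1,\sigma)$, $\sigma\in[0,1]$, which starts in $S$ stays in $S$. The next proposition is proved in Appendix \ref{appA}.

\begin{proposition}[Third building block]\label{bb3}
There are absolute constants $w>0$ and $A\ge2$, and arbitrarily small $u>0$ with $1/u\in\N$, for which the following holds. There are finitely many maps
\[ f_i(x,y)=z_i+u\cdot(x,\tau_ix+w_iy),\qquad|\tau_i|\le2,\quad w\le w_i\le\tfrac12, \]
and a finite union of blocks $\bC\subset R$, one of which is $\bB$, such that:
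\begin{itemize}
\item[\textup{(1)}] The sets $f_i(R)$ are disjoint subsets of $R\cap S$.
\item[\textup{(2)}] $f_i(S)$ is disjoint from $\bC$, and from $f_j(R)$ for $j\ne i$.
\item[\textup{(3)}] The interior of $\bC$ is connected, and meets the interior of each $f_i(\bB)$.
\item[\textup{(4)}] Every $\sigma\in[0,1]$ lies in $[\tau_i,\tau_i+w_i]$ for at least $2/u$ indices $i$.
\item[\textup{(5)}] A vertical strip of width $u$ meets at most $A$ of the sets $f_i(R)$.
\end{itemize}
\end{proposition}

Fix $s\in(1,2]$ and $t\in(1,s)$. Apply the proposition with $u$ so small that
\begin{equation}\label{choiceu}
A\le u^{1-t}\quad\text{and}\quad A^{1-\kappa}\le\sqrt2,\qquad\text{where }\kappa:=\frac{\log u}{\log(uw)}\in(0,1).
\end{equation}
This is possible since $\kappa\to1$ as $u\to0$. In the rest of the section, implicit constants may depend on all these data.

For a word $\bi=i_1\ldots i_k$ of length $|\bi|=k\ge0$, write $f_\bi:=f_{i_1}\circ\cdots\circ f_{i_k}$, $R_\bi:=f_\bi(R)$ and $\bC_\bi:=f_\bi(\bC)$. Then
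\begin{equation}\label{words}
f_\bi(x,y)=z_\bi+(u^kx,\,u^k\tau_\bi x+v_\bi y),\qquad v_\bi:=u^kw_{i_1}\cdots w_{i_k},\quad|\tau_\bi|\le4.
\end{equation}
In particular $|f_\bi(z)-f_\bi(z')|\ge v_\bi|z-z'|/5$. By (1) and (2), the compact sets $f_i(R)$ are disjoint, and $\bC$ is disjoint from each $f_i(f_j(R))$. So there is $c\in(0,1)$ with these properties:
\begin{itemize}
\item[(S1)] If neither of $\bi,\bj$ is a prefix of the other, and $\mathbf k$ is their longest common prefix, then $\dist(R_\bi,R_\bj)\ge cv_{\mathbf k}$.
\item[(S2)] If $\bj$ extends $\bi$ by at least two letters, then $\dist(\bC_\bi,R_\bj)\ge cv_\bi$.
\end{itemize}
Define
\[ E:=\bigcap_k\bigcup_{|\bi|=k}R_\bi\subset S\qquad\text{and}\qquad H:=E\cup\bigcup_\bi\bC_\bi. \]
Then $H\subset R$ is compact, and $H=\bC\cup\bigcup_if_i(H)$. Define $\epsilon>0$ by $u^\epsilon=2^{-1/2}$.

\begin{lemma}\label{lem:visH}
$\Hd(S\cap\vis_\sigma(H))\ge1+\epsilon$ for all $\sigma\in[0,1]$.
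\end{lemma}

\begin{proof}
We select a tree of words $\bi$, each labelled by a slope $\sigma_\bi\in[0,1]$. The empty word has label $\sigma$. Given a selected word $\bi$, use (4) to pick exactly $2/u$ letters $i$ with $\sigma_\bi\in[\tau_i,\tau_i+w_i]$. Select the words $\bi i$, with labels $(\sigma_\bi-\tau_i)/w_i$. Let $E(\sigma)\subset E$ be the limit set of the tree. Let $\mu$ be the probability measure on $E(\sigma)$ with $\mu(R_\bi)=(u/2)^{|\bi|}$ for selected words $\bi$.

Let $z\in E(\sigma)$ have address $i_1i_2\ldots$, and let $\ell^+$ be the ray from $z$ with direction $(1,\sigma)$. The ray $f_{i_1}^{-1}(\ell^+)$ starts in $E\subset S$ and has direction $(1,\sigma_{i_1})$, so it lies in $S$. By (2), $\ell^+\cap H\subset f_{i_1}(H)$. Repeating the argument for $f_{i_1}^{-1}(\ell^+)$, and so on, we get $\ell^+\cap H\subset R_{i_1\ldots i_k}$ for all $k$. Thus $E(\sigma)\subset S\cap\vis_\sigma(H)$.

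Let $Y$ be a disc with $\diam Y<cu^m$, where $m\in\N$, and put $k:=\lfloor\kappa m\rfloor$. Then $(uw)^k\ge u^m$, so by (S1) the disc meets at most one $R_\bi$ with $|\bi|=k$. If $|\bi|<m$, then $f_\bi^{-1}(Y)$ lies in a vertical strip of width $u$, so by (5) the disc meets at most $A$ of the sets $R_{\bi i}$. Using \eqref{choiceu},
\[ \mu(Y)\le A^{m-k}(u/2)^m\le A(u/\sqrt2)^m=Au^{m(1+\epsilon)}. \]
The mass distribution principle completes the proof.
\end{proof}

To cover all directions, let $O$ be a closed regular octagon with sides of length $5$. For $1\le j\le8$, let $\Theta_j$ be the orientation-preserving isometry which maps $[-2,3]\times\{0\}$ onto the $j$th side, and the lower half-plane onto the half-plane containing $O$. Put
\[ \Omega:=O\cup\bigcup_{j=1}^8\Theta_j(H). \]
If $j'\ne j$, the segment $\Theta_{j'}([0,1]\times\{0\})$ is at distance at least $\sqrt2$ from the line containing the $j$th side. So $\Theta_{j'}(R)$ lies on the same side of this line as $O$, and therefore $\Theta_j(S)\cap\Omega=\Theta_j(S\cap H)$. The images of the directions $(1,\sigma)$, $\sigma\in[0,1]$, under the eight isometries cover $S^1$. Lemma \ref{lem:visH} now gives
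\begin{equation}\label{visOmega}
\Hd\vis_e(\Omega)\ge1+\epsilon,\qquad e\in S^1.
\end{equation}

\begin{lemma}\label{lem:geom}
Let $z\in\Omega$ and $0<r\le\rho<1$.
\begin{itemize}
\item[\textup{(i)}] $\Omega\cap B(z,r)$ contains a disc of radius $\gtrsim r$.
\item[\textup{(ii)}] $\partial\Omega\cap B(z,\rho)$ can be covered by $\lesssim(\rho/r)^t$ discs of radius $r$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) is clear for $z\in O$, so it suffices to prove it with $H$ in place of $\Omega$. Either $z\in\bC_\bi$ for a word with $v_\bi>r/10$, or $z\in R_\bi$ for a word with $uwr/10\le v_\bi\le r/10$. In both cases $z$ is within distance $r/10$ of the $f_\bi$-image of a block of $\bC$; in the second case use the block $\bB$. By \eqref{words}, this image is a parallelogram with sides $\gtrsim r$ and angles $\gtrsim1$. This proves (i).

For (ii), note that $\partial\Omega\subset\partial O\cup\bigcup_j\Theta_j(F)$, where $F:=E\cup\bigcup_\bi\partial\bC_\bi$. It suffices to cover $F\cap Y$, where $Y$ is a disc with $\diam Y<c\rho$. Each $\partial\bC_\bi$ consists of $\lesssim1$ segments of length $\lesssim u^{|\bi|}$. By (S1) and (S2), at most two words with $v_\bi>\rho$ satisfy $\bC_\bi\cap Y\neq\emptyset$, and these require $\lesssim\rho/r$ discs.

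Let $\mathcal I$ be the set of words with $R_\bi\cap Y\ne\emptyset$, $v_\bi\le\rho$ and $v_{\bi^-}>r$, where $\bi^-$ is $\bi$ without its last letter. The rest of $F\cap Y$ is covered by the sets $\partial\bC_\bi\cap Y$ with $\bi\in\mathcal I$, $v_\bi>r$, and the sets $R_\bi\cap Y$ with $\bi\in\mathcal I$, $v_\bi\le r$. Since $u^{|\bi|}\ge v_\bi\gtrsim r$, each of these sets requires $\lesssim\min\{u^{|\bi|},\rho\}/r$ discs.

By (S1), all words of $\mathcal I$ have the same shortest prefix $\bj$ with $v_\bj\le\rho$. They extend $\bj$ by at most $1+\log(\rho/r)/\log(1/u)$ letters. By (5) and \eqref{choiceu}, a vertical line therefore meets $\lesssim(\rho/r)^{t-1}$ of the sets $R_\bi$, $\bi\in\mathcal I$. The projection of such a set to the $x$-axis is an interval of length $u^{|\bi|}$ which meets the projection of $Y$. So a part of it of length $\min\{u^{|\bi|},\rho\}$ lies in a fixed interval of length $3\rho$. Integrating over that interval,
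\[ \sum_{\bi\in\mathcal I}\min\{u^{|\bi|},\rho\}\lesssim\rho(\rho/r)^{t-1}. \]
Dividing by $r$ gives (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:curve}]
We begin with the curve. By (3), the interiors of the sets $\bC_\bi$ form a connected open set, which is dense in $H$. Since $\Theta_j(\bB)\subset O$, also $\Omega$ has a dense connected subset which is open in $\R^2$. Hence $H$ and $\Omega$ are continua, and $\Omega$ has no cut points. For every $k$, the set $\Omega$ is a finite union of convex polygons and continua $\Theta_j(f_\bi(H))$ with $|\bi|=k$. It is thus a finite union of arbitrarily small continua, and so it is locally connected by Sierpi\'nski's theorem \cite[\S50.II]{Ku}. Every complementary component of a non-degenerate, locally connected planar continuum without cut points is bounded by a Jordan curve \cite[\S61.II, Theorem 4]{Ku}. Let $\Gamma\subset\partial\Omega$ be the boundary of the unbounded component of $\R^2\setminus\Omega$.

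Clearly $\vis_e(\Omega)\subset\Gamma$. Hence $\vis_e(\Omega)\subset\vis_e(K)$ for every set $K$ with $\Gamma\subset K\subset\Omega$. In view of \eqref{visOmega}, it remains to find an Ahlfors $s$-regular continuum $K$ with $\partial\Omega\subset K\subset\Omega$.

We first build such a continuum $Z$ with $[0,1]^2$ in place of $\Omega$. Fix an integer $L\ge3$ with $4L-4\le L^s$, and start from the unit square. Suppose that $N_k$ closed squares of side $L^{-k}$ have been chosen, and divide each into $L^2$ equal squares. If $N_k\le L^{ks}$, keep them all. Otherwise keep only the $4L-4$ squares along the boundary of each parent. Then $N_k\sim L^{ks}$, so the natural measure on the limit set $Z$ is $s$-regular. Every stage is connected and contains $\partial[0,1]^2$, so the same is true of $Z$.

Let $\mathcal W$ be a Whitney decomposition of the interior of $\Omega$ into closed dyadic squares $Q$, with disjoint interiors and $\diam Q\le\dist(Q,\partial\Omega)\le4\diam Q$. Let $Z_Q$ be the copy of $Z$ in $Q$, and let $\mu_Q$ be its natural measure, normalised to have mass $\ell(Q)^s$. Put
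\[ K:=\partial\Omega\cup\bigcup_{Q\in\mathcal W}Z_Q,\qquad\mu:=\sum_{Q\in\mathcal W}\mu_Q. \]
The set $K$ is compact. Suppose that it is split into two disjoint closed sets, and add each $Q$ to the one containing $Z_Q$. Since $\partial Q\subset Z_Q$, this splits $\Omega$ into two disjoint closed sets, so one of them is empty. Thus $K$ is connected.

Let $z\in K$ and $0<r<1$. The disc $B(z,r)$ meets $\lesssim1$ squares $Q\in\mathcal W$ with $\ell(Q)>r$. By Lemma \ref{lem:geom}(ii), it meets $\lesssim(2^kr)^t$ squares with $\ell(Q)=2^{-k}\le r$. Since $t<s$,
\[ \mu(B(z,r))\lesssim r^s+\sum_{2^{-k}\le r}(2^kr)^t2^{-ks}\lesssim r^s. \]
The reverse inequality is clear if $z\in Z_Q$ for a square with $\ell(Q)\ge r/100$. Otherwise $\dist(z,\partial\Omega)\le r/10$. Lemma \ref{lem:geom}(i), applied to $B(z,r/10)$, then gives a point $z'\in\Omega\cap B(z,r/10)$ with $r\lesssim\dist(z',\partial\Omega)\le r/5$. A Whitney square containing $z'$ has side $\sim r$ and lies in $B(z,r)$. Hence $\mu(B(z,r))\gtrsim r^s$, and $K$ is Ahlfors $s$-regular.
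\end{proof}

\appendix

\section{Basic building blocks}\label{appA}

The first two blocks are relatives of the grid used in \cite[Appendix A]{Or26}. The first one is a projective image of a variant of Elekes's example for the Szemer\'edi--Trotter theorem \cite{El}. The second one uses Farey fractions.

\begin{proof}[Proof of Proposition \ref{bb1}]
Let $\Phi$ be a projective transformation which maps $z_0',p_0,z_0$ to $(0,0)$, $(1,0)$, $(2,0)$, in this order. Let $D_0,D_1,D_2$ be the discs of radius $\tfrac1{100}$ around these three points, and put $V:=\Phi^{-1}(D_1)$. Choose discs $U,U'$ centred at $z_0,z_0'$, and $L\ge1$, such that $\Phi(3U)\subset D_2$, $\Phi(3U')\subset D_0$, and $\Phi$ is $L$-bi-Lipschitz on both $3U$ and $3U'$. Then $\dist(2U,2U')>0$. Let $2\Delta$ be smaller than the radii of $U$ and $U'$, and put
\[ \epsilon:=2L\delta,\qquad n:=\lfloor(500\epsilon)^{-1/2}\rfloor. \]

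Let $p\in V$, with $\Phi(p)=(p_1,p_2)$. Since $p_1\ge\tfrac12$, for each integer $|j|\le n/2$ we can choose
\[ a_j\in[j/n,\,j/n+2n^{-2}]\quad\text{such that}\quad b_j:=p_2-a_jp_1\in n^{-2}\Z. \]
The lines $y=a_jx+b_j$ pass through $\Phi(p)$. Let $\Lambda_p$ be their union, and let
\[ \Lambda':=\{(x,y):nx\in\Z,\ \dist(n^2y,\Z)\ge\tfrac14\}. \]
Define $G_p:=3U\cap\Phi^{-1}(\Lambda_p)$ and $G':=3U'\cap\Phi^{-1}(\Lambda')$.

In $D_2$, consecutive lines of $\Lambda_p$ are at distance $\sim1/n$, and the two extreme lines pass above and below $D_2$. So a disc of radius $r$ meets $\Lambda_p\cap D_2$ in length $\lesssim nr^2+r$. It meets it in length $\gtrsim nr^2$ if it lies in $D_2$ and $nr$ is large. The same holds for $\Lambda'$ and $D_0$. A square $Q\in\cD_\Delta$ meeting $2U$ lies in $3U$, and $\Phi(Q)$ contains a disc of radius $\Delta/(3L)$; similarly for $U'$. By Remark \ref{rem:rich}, Definition \ref{def:sep}(1) holds with $C=C(L)$, once $\delta$ is small in terms of $\Delta$ and $L$.

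Suppose that Definition \ref{def:sep}(2) fails for $p,z,z'$. Write $\Phi(z)=(x,y)\in D_2$ and $\Phi(z')=(x',y')\in D_0$. The first point is within $\epsilon$ of $\Lambda_p$, so $|y-a_jx-b_j|\le2\epsilon$ for some $j$. Both points lie on one line through $\Phi(p)$, and therefore
\[ |y'-a_jx'-b_j|=\frac{|x'-p_1|}{|x-p_1|}\,|y-a_jx-b_j|\le3\epsilon. \]
The second point is within $\epsilon$ of some $(i/n,y'')\in\Lambda'\cap D_0$. Since $|i/n|\le\tfrac1{100}$,
\[ \Big|y''-\frac{ij}{n^2}-b_j\Big|\le5\epsilon+\Big|a_j-\frac jn\Big|\frac{|i|}n\le\frac{3}{100n^2}. \]
This contradicts $\dist(n^2y'',\Z)\ge\tfrac14$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{bb2}]
Put $n:=\lceil\delta^{1-s}\rceil$ and $J:=\lfloor\delta^{-\alpha/2}/200\rfloor$, so that $nJ\le1/(100\delta)$. For $\sigma\in V$, choose $a\in q^{-1}\Z\cap[0,1]$ with $|a-\sigma|\le\delta$. Define
\begin{align*}
G_\sigma&:=\{(x,y):y-ax\in n^{-1}\Z\},\\
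G'&:=\Big\{\Big(\frac{qi}{nj},y\Big):i\in\Z,\ 1\le j\le J,\ \gcd(i,j)=1,\ \dist(njy,\Z)\ge\tfrac14\Big\}.
\end{align*}

Remark \ref{rem:rich} applies directly to $G_\sigma$. The $x$-coordinates occurring in $G'$ are separated by at least $q/(nJ^2)\ge1/n$, which gives the upper bound in that remark. For the lower bound, let $\phi$ be Euler's function and $d$ the divisor function. By inclusion--exclusion, an interval of length $\lambda$ contains $\lambda\phi(j)+O(d(j))$ reduced fractions with denominator $j$. So the number of $x$-coordinates of $G'$ in an interval of length $\Delta$ is
\[ \frac{n\Delta}q\sum_{j\le J}\phi(j)+O(J\log J)\gtrsim\frac{n\Delta J^2}{q}\gtrsim\frac{n\Delta}M. \]
The error term is negligible for small $\delta$, because $nJ/q\sim\delta^{\alpha-1}/M$ and $\alpha<1$. Each of these coordinates contributes length at least $\Delta/4$ to a $\Delta$-square above it. This proves Definition \ref{def:sep}(1), with $C=C(M)$.

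If $(x,y)\in G'$ and $x=qi/(nj)$ as above, then $njax=aqi\in\Z$. Hence
\[ \dist(y-ax,n^{-1}\Z)\ge\frac1{4nj}\ge25\delta. \]
The function $y-ax$ is $2$-Lipschitz. Its distance from $n^{-1}\Z$ is thus at least $21\delta$ on $[G']_{2\delta}$, and at most $4\delta$ on $[G_\sigma]_{2\delta}$. Along a segment of slope $\sigma$ in $[0,1]^2$ it varies by at most $\delta$. This proves Definition \ref{def:sep}(2).
\end{proof}

The third block is made of combs. An observer whose direction makes a small angle $\sigma$ with the teeth of a comb sees a total length of about $1/\sigma$. The gain comes from the divergence of $\int_0^1d\sigma/\sigma$.

\begin{proof}[Proof of Proposition \ref{bb3}]
Let $D=2^n$, where $n$ is a large absolute constant, and let $\lambda:=D^{-3}$.

\emph{One comb.} The comb is the union of the back $[0,\tfrac14]\times[0,1]$ and the teeth
\[ [0,1]\times\Big[\frac kD-\frac1{8D},\frac kD\Big],\qquad1\le k\le D-1. \]
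For $1\le j\le n$, put $\theta_j:=2^{-j}$, $t_j:=2^j/(4D)$, and $Z_j:=[1-\tfrac32t_j,1-t_j]$. The intervals $Z_j$ lie in $[\tfrac12,1-\tfrac1{2D}]$, and their mutual distances are at least $1/(4D)$. For every $k$, every $j$, and every $x_0\in Z_j\cap10\lambda\Z$, consider the map
\[ g(x,y):=(x_0,k/D)+\lambda\cdot(x,\theta_jx+\theta_jy). \]
Let $A$ be the number of these maps. We call $g(R)$ a \emph{cell} of the $k$th tooth, and $g(S)$ its \emph{shadow}. We have
\begin{align*}
g(R)&\subset[x_0,x_0+\lambda]\times[k/D-\theta_j\lambda,\,k/D+2\theta_j\lambda],\\
g(S)&=\{(x,y):x\ge x_0,\ \theta_j(x-x_0)<y-k/D\le\theta_j\lambda+2\theta_j(x-x_0)\}.
\end{align*}
So the cells are disjoint subsets of $[0,1]^2$. The interior of $g(\bB)$ meets the interior of the $k$th tooth.

We claim that $g(S)$ misses the comb and all the other cells. In $g(S)\cap\{x\le1\}$ we have $x\ge\tfrac12$ and
\[ 0<y-\frac kD\le\lambda+3\theta_jt_j=\lambda+\frac3{4D}<\frac7{8D}. \]
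Thus $g(S)$ misses the comb, and the cells of the other teeth. It also misses the cells to the left of $x_0$. Consider a cell of the $k$th tooth further to the right. If it comes from the same interval $Z_j$, it rises at most $2\theta_j\lambda$ above the tooth, while the shadow passes over it at height more than $10\theta_j\lambda$. If it comes from another interval, it rises at most $\lambda$, while the shadow passes at height more than $\theta_j/(4D)\ge1/(4D^2)>\lambda$. This proves the claim.

If $\sigma\in[1/D,1]$, then $\sigma\in[\theta_j,2\theta_j]$ for some $j$. The number of maps $g$ with this $j$ is at least
\begin{equation}\label{count}
\frac D2\cdot\frac{t_j}{30\lambda}=\frac{2^j}{240\lambda}\ge\frac1{240\lambda\sigma}.
\end{equation}

\emph{Many combs.} Let $N$ be any positive multiple of $2D$, and put $\rho:=1/(100N)$ and $u:=\rho\lambda$. Let $\zeta_1,\ldots,\zeta_N$ take each value in $D^{-1}\Z\cap[-1,1)$ exactly $N/(2D)$ times. For $1\le l\le N$, define
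\[ c_l:=(\tfrac12+2l\rho,\,\tfrac9{10}-20l\rho),\qquad\Psi_l(x,y):=c_l+\rho\cdot(x,\zeta_lx+y). \]
The maps $f_i$ are all the compositions $\Psi_l\circ g$. They have the required form, with $\tau_i=\zeta_l+\theta_j$ and $w_i=\theta_j\ge w:=1/D$. Let $\bC$ be the union of $\bB$, the images of the comb under $\Psi_1,\ldots,\Psi_N$, and the block
\[ \bB':=\{(x,y):\tfrac12\le x\le\tfrac35,\ |10x+y-\tfrac{59}{10}|\le\rho\}. \]

The $l$th comb and its cells lie in the box $c_l+[0,\rho]\times[-\rho,2\rho]\subset R\cap S$. The projections of these boxes to the $x$-axis are at mutual distance at least $\rho>u$. This gives (1) and (5). The interior of $\bB'$ contains every point $c_l$, which is a corner of the $l$th back, and it meets the interior of $\bB$. This gives (3).

For (2), let $f_i=\Psi_l\circ g$. We know that $f_i(S)$ misses the $l$th comb and its other cells. Write $c_l=(x_l,y_l)$. Since $g(S)\subset[\tfrac12,\infty)\times[0,\infty)$ and $\zeta_l\ge-1$, every $(x,y)\in f_i(S)$ satisfies
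\[ x\ge x_l,\qquad x+y\ge x_l+y_l>1,\qquad10x+y\ge\tfrac{59}{10}+\tfrac92\rho. \]
The first inequality excludes the boxes with index less than $l$. The second excludes $\bB$, and also the boxes with index greater than $l$, on which $x+y\le x_l+y_l-15\rho$. The third excludes $\bB'$. This gives (2).

Finally, let $\sigma\in[0,1]$. For each $1\le m\le D-1$ there are $N/(2D)$ indices $l$ with $\sigma-\zeta_l\in[m/D,(m+1)/D)$. By \eqref{count}, the number of indices $i$ with $\sigma\in[\tau_i,\tau_i+w_i]$ is at least
\[ \frac N{2D}\sum_{m=1}^{D-1}\frac D{240\lambda(m+1)}=\frac1{48000\,u}\sum_{m=2}^D\frac1m. \]
This exceeds $2/u$ if $n$ is large enough, which gives (4). The constants $A$ and $w$ do not depend on $N$, while $u\to0$ as $N\to\infty$.
\end{proof}

\end{document}
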